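\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf A maximum principle for scattering operators\\ and the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from a pointwise maximum principle for the scattering operator of an asymptotically hyperbolic metric, we give a short proof of the theorem of Gonz\'alez and Qing that the fractional Yamabe constant is attained whenever it is smaller than that of the sphere. The principle is needed only for smooth functions and follows from a barrier in one variable. The proof uses no degenerate elliptic theory, and it removes the hypothesis on the mean curvature for $\gamma>\frac12$.
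\end{abstract}

\section{Introduction}

In this paper we reprove the main existence theorem for the fractional Yamabe problem, due to Gonz\'alez and Qing \cite[Theorem 1.4]{GQ}, by an argument that takes place almost entirely on the conformal infinity. References to \cite{GQ} are to the arXiv version.

Let $X^{n+1}$, $n\ge2$, be the interior of a compact connected manifold $\bar X$ with boundary $M^n$, and let $g^+$ be an asymptotically hyperbolic metric on $X$. Each representative $\hat h$ of the conformal infinity determines a defining function $\rho$ for which
$$
g^+=\rho^{-2}(d\rho^2+h_\rho),\qquad h_0=\hat h,
$$
on a collar of $M$, with $h_\rho$ smooth up to $\rho=0$. The mean curvature of $M$ is $H=\frac1{2n}\operatorname{Tr}_{\hat h}\partial_\rho h_\rho|_{\rho=0}$. Fix $\gamma\in(0,1)$ and put
$$
s=\frac n2+\gamma,\qquad q=\frac{2n}{n-2\gamma},\qquad
d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}<0 .
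$$
The conformal fractional Laplacian is $P=d_\gamma S(s)$, where $S$ is the scattering operator of \cite{GZ}, and the fractional curvature is $Q=P1$. It is understood throughout that $P$ is defined. This means that $s(n-s)$ is not an $L^2$-eigenvalue of $-\Delta_{g^+}$, and that $H=0$ if $\gamma=\frac12$ (see Section \ref{sec-scat}). The $\gamma$-Yamabe problem asks for a minimizer in
$$
\Lambda_\gamma(M,[\hat h])=\inf_{0<w\in C^\infty(M)}\frac{\E(w)}{\norm{w}_q^2},
\qquad \E(w)=\int_M wPw\,dv_{\hat h}.
$$
If $w$ is one, the metric $w^{4/(n-2\gamma)}\hat h$ has constant fractional curvature.

In \cite{GQ} the problem is moved into $\bar X$ by the extension of Caffarelli and Silvestre \cite{CS} and Chang and Gonz\'alez \cite{CG}. The constant is identified with the infimum of a weighted energy quotient on $\bar X$ \cite[(4.5), (4.7)]{GQ}, and this infimum is assumed to be greater than $-\infty$. We use only the following consequence of that assumption:
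\begin{equation}\label{spec}
\int_X\big(|\nabla\phi|^2-s(n-s)\phi^2\big)\,dv_{g^+}\ge0
\qquad\text{for all }\phi\in C_c^\infty(X).
\end{equation}
Indeed, the integral in \eqref{spec} is the weighted energy of $\rho^{s-n}\phi$. If it were negative, adding large multiples of this function to a competitor would keep the trace fixed and send the quotient to $-\infty$. Later papers state the condition in the equivalent form $\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\gamma^2$; see \cite{Case,Kim}.

The manifold $X$ enters our argument through a single statement.

\begin{prop}\label{max}
Assume \eqref{spec}. If $f\in C^\infty(M)$ is nonnegative and not identically zero, then $Pf(p)<0$ at every point $p$ where $f(p)=0$.
\end{prop}

From it we obtain the existence theorem.

\begin{thm}[Gonz\'alez and Qing \cite{GQ}]\label{main}
Let $\gamma\in(0,1)$ and assume \eqref{spec}. If
$$
\Lambda_\gamma(M,[\hat h])<\Lambda_\gamma(S^n,[g_c]),
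$$
where $g_c$ is the round metric, then $\Lambda_\gamma(M,[\hat h])$ is attained by a smooth positive function.
\end{thm}

\begin{remark}
The constant may have either sign. The assumption of \cite{GQ} that $H=0$ for $\gamma\in(\frac12,1)$ is not needed. Condition \eqref{spec} cannot be dropped, by Proposition \ref{ex1}.
\end{remark}

The proof in \cite{GQ} requires a special defining function, weighted trace inequalities, a coupled Moser iteration, boundary regularity and a Hopf lemma for degenerate equations, and a blow-up analysis of subcritical minimizers. Case and Chang \cite{CC} improved the Hopf lemma. Kim \cite{Kim} gave a detailed subcritical argument in the positive case, together with a separate proof of smoothness when $H=0$. Recently Aiken and B\'orquez \cite{AB} proved compactness of minimizing sequences; they work on $M$, but take their regularity theory from the extension.

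Our point is that one never has to extend a nonsmooth function. Proposition \ref{max} implies both that the constraint $w>0$ may be ignored and that the resolvent of $P$ improves positivity. What remains is a direct minimization for an elliptic operator on a closed manifold. None of the steps just listed is needed, and the scattering theory we quote is what is already used to pose the problem.

The individual devices have precedents. Guillarmou and Qing \cite{GuQ} found the sign of $S(s)1$ on Poincar\'e--Einstein manifolds by comparison with a barrier, and Proposition \ref{max} is a version for smooth data of the Hopf lemmas in \cite{GQ,CC}. Corollary \ref{kato} rests on a pointwise inequality of Kato and C\'ordoba--C\'ordoba type \cite{Cor}; Caffarelli and Sire \cite{CSi} derive such inequalities from maximum principles. Lemma \ref{aubin} is Aubin's localization \cite{Aubin} (see \cite{JX} for weighted traces). The compactness argument is that of Brezis, Lieb and Nirenberg \cite{BL,BN}, and the integrability argument goes back to Brezis and Kato \cite{BK}.

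Section \ref{sec-scat} collects the quoted facts. In Section \ref{sec-max} we prove Proposition \ref{max} and its two corollaries, and in Section \ref{sec-min} we prove Theorem \ref{main}. Section \ref{sec-ex} is not part of the proof. It shows that \eqref{spec} is needed, and that the curvature hypotheses of the sufficient condition \cite[Theorem 1.5]{GQ} do not imply the strict inequality.

\section{Scattering operators}\label{sec-scat}

In this section we recall the definition of $P$ and the linear theory that we use. All functions are real. Set $D=-\Delta_{g^+}-s(n-s)$.

\begin{lemma}[\cite{MM}, \cite{JS}, {\cite[Section 3]{GZ}}]\label{scat}
For each $f\in C^\infty(M)$ there is exactly one solution of $Du=0$ of the form
\begin{equation}\label{poisson}
u_f=\rho^{n-s}F+\rho^sG,\qquad F,G\in C^\infty(\bar X),\quad F|_M=f,
\end{equation}
where for $\gamma=\frac12$ the splitting is normalized by $\partial_\rho F|_M=0$. The map $Pf=d_\gamma G|_M$ is a formally self-adjoint classical pseudo-differential operator with principal symbol $|\xi|_{\hat h}^{2\gamma}$.
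\end{lemma}

On the collar, for $\varphi\in C^\infty(M)$ and $t\in\R$, the form of $g^+$ gives
\begin{equation}\label{indicial}
D(\rho^t\varphi)=\big(\gamma^2-(t-\tfrac n2)^2\big)\rho^t\varphi-tnH\rho^{t+1}\varphi+O(\rho^{t+2}).
\end{equation}
The coefficient of $\rho^{n-s+1}$ in $Du_f=0$ therefore yields
\begin{equation}\label{first}
(2\gamma-1)\,\partial_\rho F|_M=n(n-s)Hf .
\end{equation}
Thus $F(p,\rho)=O(\rho^2)$ at a zero $p$ of $f$, and since $\gamma<1$,
\begin{equation}\label{limit}
Pf(p)=d_\gamma\lim_{\rho\to0}\rho^{-s}u_f(p,\rho)\qquad\text{whenever }f(p)=0 .
\end{equation}
Equation \eqref{first} also explains the convention at $\gamma=\frac12$: unless $H=0$, no solution \eqref{poisson} exists for $f>0$. We return to this case at the end of Section \ref{sec-min}.

Next, let $A$ be any formally self-adjoint classical pseudo-differential operator of order $2\gamma$ on $M$ with positive principal symbol. The following facts are standard \cite[Chapters 7 and 13]{Taylor}.
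\begin{enumerate}
\item[(i)] The form $\int_M vAv$ is continuous on $H^\gamma(M)$, and $\int_M vAv\ge c\norm{v}_{H^\gamma}^2-C\norm{v}_2^2$ with $c>0$ (G\aa rding's inequality). The space $H^\gamma(M)$ embeds in $L^q$, and compactly in $L^2$.
\item[(ii)] For large $m$, the inverse $(A+m)^{-1}$ is a pseudo-differential operator of order $-2\gamma$. It is bounded from $L^p$ to $L^r$ if $1<p<r<\infty$ and $\frac1p=\frac1r+\frac{2\gamma}n$, from $L^p$ to some $C^\alpha$ with $\alpha>0$ if $p>\frac n{2\gamma}$, and from $C^\alpha$ to $C^{\alpha+2\gamma}$ if neither exponent is an integer.
\end{enumerate}

We abbreviate $\Lambda=\Lambda_\gamma(M,[\hat h])$, which is finite by (i), and $\Lambda_0=\Lambda_\gamma(S^n,[g_c])$. By stereographic projection, $\Lambda_0>0$ is the best constant in the Euclidean inequality \cite{Lieb,Beckner}
\begin{equation}\label{sob}
\Lambda_0\norm{v}_{L^q(\R^n)}^2\le\int_{\R^n}v(-\Delta)^\gamma v\,dx,\qquad v\in C_c^\infty(\R^n).
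\end{equation}

\section{A maximum principle}\label{sec-max}

In this section we prove Proposition \ref{max} and draw two consequences. We begin with the usual comparison principle.

\begin{lemma}\label{comp}
Assume \eqref{spec}. Let $\Omega\subset X$ be open, and let $z\in C^\infty(\Omega)$ satisfy $Dz\ge0$. If $z\ge0$ outside a compact subset of $\Omega$, then $z\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $\phi=\max(-z,0)$, extended by zero, is Lipschitz and compactly supported. On it the nonnegative form \eqref{spec} takes the value $-\int\phi\,Dz\le0$. So $\phi$ minimizes that form, and $D\phi=0$ weakly on $X$. As $s(n-s)$ is not an $L^2$-eigenvalue, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
Let $\epsilon>0$. The function $u_{f+\epsilon}=u_f+\epsilon u_1$ is positive near $M$, hence nonnegative on $X$ by Lemma \ref{comp}. Letting $\epsilon\to0$ gives $u_f\ge0$; in particular $u_1\ge0$. Then $u_f$ is superharmonic and not identically zero, so $u_f>0$ on $X$.

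Consider the barrier $b=\rho^s+\rho^{s+1/2}$. By \eqref{indicial},
$$
Db=-(\gamma+\tfrac14)\rho^{s+1/2}+O(\rho^{s+1})\le0
$$
on a small collar $\Omega=\{0<\rho<\delta\}$. Choose $c>0$ with $u_f>cb$ on $\{\rho=\delta\}$. The function $z=u_{f+\epsilon}-cb$ satisfies $Dz\ge0$ in $\Omega$. It is positive near $\rho=\delta$, and also near $\rho=0$, where $\rho^{s-n}z\to f+\epsilon$. Hence $z\ge0$ by Lemma \ref{comp}. Letting $\epsilon\to0$ we get $u_f\ge c\rho^s$ in $\Omega$, and \eqref{limit} gives $Pf(p)\le c\,d_\gamma<0$.
\end{proof}

The first consequence removes the sign constraint from the variational problem.

\begin{cor}\label{kato}
$\E(v)\ge\Lambda\norm{v}_q^2$ for every $v\in H^\gamma(M)$.
\end{cor}

\begin{proof}
By density we may take $v$ smooth. Let $w=(v^2+\epsilon^2)^{1/2}$ and fix $p\in M$. The smooth function $w(p)w-v(p)v-\epsilon^2$ vanishes at $p$, and it is nonnegative by the Cauchy--Schwarz inequality in $\R^2$. Proposition \ref{max} gives $wPw\le vPv+\epsilon^2Q$ at $p$. Integrating in $p$,
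$$
\Lambda\norm{w}_q^2\le\E(w)\le\E(v)+\epsilon^2\int_MQ\,dv_{\hat h}.
$$
Now let $\epsilon\to0$.
\end{proof}

The second consequence will make the minimizer strictly positive.

\begin{cor}\label{res}
Let $m$ be large. If $g\in C(M)$ is nonnegative and not identically zero, then $(P+m)^{-1}g>0$ on $M$.
\end{cor}

\begin{proof}
Take $m$ so large that (ii) holds and $Q+m>0$. Suppose first that $g$ is smooth, and let $p$ be a minimum point of the smooth function $f=(P+m)^{-1}g$. If $f$ is constant, then $g=(Q+m)f$ shows that $f>0$. Otherwise Proposition \ref{max}, applied to $f-f(p)$, gives
$$
0\le g(p)=Pf(p)+mf(p)<(Q(p)+m)f(p),
$$
and again $f>0$. By uniform approximation, $(P+m)^{-1}$ preserves nonnegativity on $C(M)$. Finally, a continuous $g$ as in the statement dominates a smooth $g_0\ge0$ with $g_0\not\equiv0$, so $(P+m)^{-1}g\ge(P+m)^{-1}g_0>0$.
\end{proof}

\section{Direct minimization}\label{sec-min}

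We are now in a position to prove Theorem \ref{main}. First we transfer \eqref{sob} to $M$.

\begin{lemma}\label{aubin}
For each $\theta\in(0,1)$ there is a constant $C$ such that
$$
\theta^2\Lambda_0\norm{v}_q^2\le\E(v)+C\norm{v}_2^2\qquad\text{for all }v\in H^\gamma(M).
$$
\end{lemma}

\begin{proof}
Cover $M$ by finitely many normal coordinate charts, and write $dv_{\hat h}=J_i\,dx$ in the $i$th one. Take the charts so small that $\theta J_i^{2/q}\le1$ and $\theta J_i^{-1}|\xi|^{2\gamma}<|\xi|_{\hat h}^{2\gamma}$ for $\xi\ne0$, where $|\xi|$ is the Euclidean norm of the chart. Choose smooth $\chi_i$ supported in the charts with $\sum\chi_i^2=1$. Using the Euclidean fractional Laplacian in each chart, set
$$
Tv=\sum_iJ_i^{-1}\chi_i(-\Delta)^\gamma(\chi_iv).
$$
Then $P-\theta T$ has positive principal symbol. By G\aa rding's inequality, \eqref{sob}, and the triangle inequality in $L^{q/2}(M)$,
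\begin{align*}
\E(v)+C\norm{v}_2^2&\ge\theta\sum_i\int_{\R^n}\chi_iv\,(-\Delta)^\gamma(\chi_iv)\,dx\\
&\ge\theta^2\Lambda_0\sum_i\norm{\chi_i^2v^2}_{q/2}\ge\theta^2\Lambda_0\norm{v}_q^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: A nonnegative minimizer.}
Take smooth $w_j>0$ with $\norm{w_j}_q=1$ and $\E(w_j)\to\Lambda$. By (i), a subsequence converges to some $w\ge0$ weakly in $H^\gamma$, strongly in $L^2$, and almost everywhere. Put $t=\norm{w}_q^q\in[0,1]$. For a bounded sequence in $L^q$ converging almost everywhere, the Brezis--Lieb lemma \cite{BL} states that $\norm{w_j}_q^q-\norm{w_j-w}_q^q\to\norm{w}_q^q$. Hence $\norm{w_j-w}_q^q\to1-t$.

Weak convergence gives $\E(w_j)=\E(w)+\E(w_j-w)+o(1)$. Apply Lemma \ref{aubin} to $w_j-w$, let $j\to\infty$ and then $\theta\to1$, and use Corollary \ref{kato}:
\begin{equation}\label{split}
\Lambda\ge\E(w)+\Lambda_0(1-t)^{2/q}\ge\Lambda t^{2/q}+\Lambda_0(1-t)^{2/q}.
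\end{equation}
Suppose $t<1$. If $\Lambda\le0$, the right side exceeds $\Lambda t^{2/q}\ge\Lambda$. If $0<\Lambda<\Lambda_0$, it exceeds $\Lambda\big(t^{2/q}+(1-t)^{2/q}\big)\ge\Lambda$. Both are impossible, so $t=1$, and \eqref{split} gives $\E(w)=\Lambda$. By Corollary \ref{kato}, $w$ minimizes $\E(v)-\Lambda\norm{v}_q^2$ over all of $H^\gamma(M)$. Therefore $Pw=\Lambda w^{q-1}$ weakly. For every large $m$ we can rewrite this as
\begin{equation}\label{fixed}
w=K(Vw),\qquad K=(P+m)^{-1},\quad V=m+\Lambda w^{q-2}\in L^{n/(2\gamma)}.
\end{equation}

\emph{Step 2: Continuity.}
Fix $r\in(q,\infty)$, and let $V_k$ equal $V$ on $\{w>k\}$ and $0$ elsewhere. Then $\norm{V_k}_{n/(2\gamma)}\to0$ as $k\to\infty$. Note that $\frac1q+\frac{2\gamma}n<1$. By H\"older's inequality and (ii), for large $k$ the operator $v\mapsto K(V_kv)$ has norm less than $1$ both on $L^q$ and on $L^r$. Now
$$
w-K(V_kw)=K\big((V-V_k)w\big),
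$$
and the right side is bounded because $(V-V_k)w$ is. The Neumann series that represents $w$ in $L^q$ thus converges in $L^r$. So $w$, and with it $Vw$, lies in $L^r$ for every finite $r$. By \eqref{fixed} and (ii), $w$ is H\"older continuous.

\emph{Step 3: Positivity and smoothness.}
As $w$ is bounded, we may increase $m$ until $V>0$. Then \eqref{fixed} and Corollary \ref{res} give $w>0$ on $M$. Consequently $Vw=mw+\Lambda w^{q-1}$ belongs to every H\"older class to which $w$ belongs. Repeated use of \eqref{fixed} and (ii) gives $w\in C^\infty(M)$.
\end{proof}

\begin{remark}
The corollaries and this section use only that $P$ is a formally self-adjoint classical operator with principal symbol $|\xi|_{\hat h}^{2\gamma}$ for which the conclusion of Proposition \ref{max} holds. When $\gamma=\frac12$ and $H\not\equiv0$, the scattering operator has a pole, but the problem of Escobar \cite{Escobar}, with which \cite{GQ} identifies the case $\gamma=\frac12$, still makes sense. Its operator is the Dirichlet-to-Neumann map of the conformal Laplacian of $\bar X$, plus a multiple of $H$. If the first Dirichlet eigenvalue is positive, which is the analogue of \eqref{spec}, the conclusion of Proposition \ref{max} is the classical Hopf lemma. So the proof covers that problem as well.
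\end{remark}

\section{Two examples}\label{sec-ex}

In this last section we examine the hypotheses. The infimum of $\E(w)/\norm{w}_q^2$ is always finite. The first example shows that the finiteness assumption of \cite{GQ} must therefore refer to the extended quotient, as we took it to do.

\begin{prop}\label{ex1}
For all $n\ge2$ and $\gamma\in(0,1)$ there is a connected asymptotically hyperbolic manifold with $H=0$ for which $P$ is defined, $\Lambda=0$, and no positive minimizer exists.
\end{prop}

\begin{proof}
Let $(N^n,h)$ be a flat torus. Fix a smooth $\rho_0>0$ on $\R$ with $\rho_0(r)=1$ for $r\le0$ and $\rho_0(r)=e^{-r}$ for $r\ge1$. On $X=\R\times N$ take
$$
g^+=dt^2+\rho^{-2}h,\qquad \rho(t)=\rho_0(|t|-L),\quad L>0 .
$$
Then $M$ consists of two copies of $N$, and $H=0$. On the Fourier mode with eigenvalue $\mu$ of $-\Delta_h$, the operator $D$ acts as $D_0+\mu\rho^2$, where $D_0$ does not depend on $h$.

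Let $z(t)$ solve $D_0z=0$ and equal $\rho^{n-s}$ for $t\ge L+1$. On $[-L,L]$ we have $z''+s(n-s)z=0$, so as $L$ varies, the Cauchy data of $z$ at $-L$ run around an ellipse centered at the origin. We may therefore fix $L$ so that $z$ is a negative multiple of $\rho^s$ for $t\le-L-1$. Then $D_0$ has no $L^2$ kernel. By reflection, $P$ acts on locally constant functions by $P(a_1,a_2)=\beta(a_2,a_1)$ with $\beta>0$.

Since $D_0\rho^{n-s}$ has compact support, we can shrink $h$ until $B_\mu=\rho^{-s}(D_0+\mu\rho^2)\rho^{n-s}$ is positive for every eigenvalue $\mu>0$. For a solution $\rho^{n-s}Z(t)$ in such a mode we have $(\rho^{-2\gamma}Z')'=B_\mu Z$. At each end $Z=F+\rho^{2\gamma}G$, with $F$ and $G$ even in $\rho$. Integration by parts gives
$$
-2\gamma\sum_{\text{ends}}FG|_{\rho=0}=\int_\R\big(\rho^{-2\gamma}(Z')^2+B_\mu Z^2\big)\,dt .
$$
Thus these modes have no $L^2$ kernel either, and $P\ge0$ on them.

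If $w>0$ has mean values $a_1,a_2$ on the two tori, it follows that $\E(w)\ge2\beta a_1a_2\operatorname{vol}(N)>0$. On the other hand, $w=(1,\epsilon)$ with $\epsilon\to0$ shows that $\Lambda=0$.
\end{proof}

The second example concerns \cite[Theorem 1.5]{GQ}. That theorem asserts $\Lambda<\Lambda_0$ if $M$ has a non-umbilic point, if
\begin{equation}\label{curv}
R[g^+]-Ric[g^+](\rho\partial_\rho,\rho\partial_\rho)+n^2=o(\rho^2),
\end{equation}
and if a certain constant is negative. As printed, the constant equals
$$
(n-2-2\gamma)\,4^\gamma\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)}+\frac{n-2\gamma}{2-2\gamma},
$$
which is positive for all $n\ge3$. Indeed, the first term is negative only for $n=3$ and $\gamma>\frac12$. Its modulus is then $(2\gamma-1)(1-\gamma)4^\gamma\Gamma(\gamma)/\Gamma(2-\gamma)<\frac18\cdot4\cdot4=2$, while the second term exceeds $2$. So the printed statement holds vacuously. The next proposition shows that changing the constant cannot give it content.

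\begin{prop}\label{ex2}
For every $n\ge3$ there is an asymptotically hyperbolic metric on the ball with a non-umbilic boundary point such that \eqref{spec} and \eqref{curv} hold and $\Lambda=\Lambda_0$, for all $\gamma\in(0,1)$.
\end{prop}

\begin{proof}
Let $\Phi_t$ be the flow of a divergence-free vector field $Y$ on $S^n$ that is not Killing. Put $\rho=2e^{-r}$, take a smooth $\tau(r)$ equal to $0$ for $r\le1$ and to $\rho$ for $r\ge2$, and set
$$
g^+=dr^2+\sinh^2r\;\Phi_{\tau(r)}^*g_c .
$$
Then $\hat h=g_c$, and $\partial_\rho h_\rho|_{\rho=0}=\mathcal L_Yg_c$ is trace-free and not identically zero. The volume form, the function $\Delta r=n\coth r$, and the scalar curvature $R_r$ of the level sets of $r$ are those of the hyperbolic metric. The Gauss and Riccati equations give
$$
R[g^+]-Ric[g^+](\partial_r,\partial_r)=R_r-\partial_r\Delta r-(\Delta r)^2=-n^2,
$$
which proves \eqref{curv}. Since $\Delta r\ge n$, the spectrum of $-\Delta_{g^+}$ lies in $[n^2/4,\infty)$. Moreover, the radial function $u_1$ and the constant $Q$ are the same as on hyperbolic space. Testing with $w=1$ gives $\Lambda\le\Lambda_0$.

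For smooth $w>0$ let $W=u_w/u_1$. Then $\operatorname{div}(u_1^2\nabla W)=0$, and integration by parts gives
\begin{equation}\label{energy}
\E(w)=Q\int_{S^n}w^2\,dv_{g_c}+\frac{|d_\gamma|}{2\gamma}\int_Xu_1^2|\nabla W|^2\,dv_{g^+}.
\end{equation}
Let $W^*(r,\cdot)$ and $w^*$ be the symmetric decreasing rearrangements of $W(r,\cdot)$ and $w$ about a fixed pole of $S^n$; see \cite{Baernstein}. Rearrangement is an $L^2$ contraction, so on each sphere $\int|\partial_rW^*|^2\le\int|\partial_rW|^2$. As $\Phi_\tau$ preserves volume, the P\'olya--Szeg\H{o} inequality applied to $W\circ\Phi_\tau^{-1}$ gives $\int|dW^*|_{g_c}^2\le\int|dW|_{\Phi_\tau^*g_c}^2$ on each sphere. Hence the right side of \eqref{energy} is at least the same expression for $W^*$ on hyperbolic space. By the Dirichlet principle there and the sharp Sobolev inequality on $S^n$, that expression is at least $\Lambda_0\norm{w^*}_q^2=\Lambda_0\norm{w}_q^2$. Thus $\Lambda\ge\Lambda_0$.
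\end{proof}

This example does not affect the non-umbilic theorem of Kim, Musso and Wei \cite{KMW}. They prove $\Lambda<\Lambda_0$ for $n\ge4$ with \eqref{curv} replaced by $R[g^+]+n(n+1)=o(\rho^2)$, and Theorem \ref{main} then provides a smooth minimizer.

\end{document}
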